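# A Nonlinear Duality between Island Cosmology and Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An island universe emerges through a slow expansion that violates the null energy condition. Its scalar spectrum is known to be dual to that of slow roll inflation, but only at first order in slow roll, in a model with two ghost fields and generically large non-Gaussianity. We extend the duality to all scalar correlators. Given an inflation model $P(X,\phi)$ and an expansion history of low enough energy scale, we construct a single-field beyond-Horndeski action that has this history as an exact solution, without ghost or gradient instability. Its tensor modes have the Einstein quadratic action on the island background, while its scalar spectrum is exactly that of the inflation model. For every $n$, its tree-level scalar $n$-point function on superhorizon scales equals that of the inflaton in the decoupling limit, up to corrections that vanish with the energy scale of the island. The proof uses the polar duality between hypersurfaces of hyperbolic space and of de Sitter space. For canonical slow roll we also identify the term of the bispectrum that the duality misses. Its equilateral amplitude is below $2\times10^{-3}$.

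## I. Introduction

In a landscape of metastable vacua, a local fluctuation violating the null energy condition may carry a region over a barrier and leave it thermalized in a new vacuum. Such a region is called an island [1,2]. While it emerges, its scale factor $a$ hardly changes and its Hubble parameter $H$ grows quickly, so that $\epsilon=-\dot H/H^2\ll-1$. Perturbations then leave the horizon, as they do during inflation.

Piao [2] modelled the emergence by two scalars with wrong-sign kinetic terms and converted their entropy perturbation into a curvature perturbation. He obtained $n_s-1\simeq2/\epsilon-d\ln|\epsilon|/d\mathcal N$, where $\mathcal N$ is the efolding number, and related the tilt and amplitude to those of slow roll inflation by $\epsilon\to-1/\epsilon$. This duality is approximate and relies on ghosts. It also stops at the two-point function, since generically $f_{\rm NL}\propto|\epsilon|$.

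Other dualities of the linear spectrum are known [3,4], but models with the same spectrum generally have different interactions [5]. For a single field the difference can be severe. The non-inflationary attractors of Refs. [4,6,7] become strongly coupled after a limited range of scales, and the scale invariant Horndeski Genesis models examined in Ref. [8] are either strongly coupled or too non-Gaussian.

The instabilities can be removed with beyond-Horndeski operators [9,10]. A spectator can be made to feel a de Sitter metric [11], although its fluctuations must then be converted. A recent Genesis model in minimally modified gravity has a red spectrum and controlled cubic couplings in the far past [12]. As far as we know, none of these constructions reproduces the higher correlators of a given inflation model on a given background.

One can always make inflation look like a slow expansion by a conformal transformation [13]. To exclude this, we define the background in the frame where gravitons have unit speed and constant Planck mass [14].

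In this paper we prescribe the island history and the inflation model independently, and construct an action with two properties.

1. The quadratic action of the curvature perturbation is exactly the inflationary one, with no slow roll approximation.
2. All tree-level correlators of the curvature perturbation tend to those of the inflaton on a fixed de Sitter space as the energy scale of the island is lowered.

Three known ideas enter. The first is the MacDowell–Mansouri Lagrangian [15], which with a field-dependent coefficient behaves like the self-tuning Horndeski models [16]. The second is that a clock field on a Riemannian metric can give Lorentzian dynamics [17]. The third is the polar duality of hypersurfaces [18], whose closest relatives in field theory are the maps between conformal and brane Galileons [19]. What is new is their combination into a duality between cosmologies.

## II. The island and its action

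We set the reduced Planck mass to one and use conformal time $\eta\le\eta_e<0$, with a prime for $d/d\eta$. The emergence ends at $\eta_e$. For a $3\times3$ matrix $M$ we define $e_n(M)$ by $\det(1+xM)=\sum_ne_n(M)x^n$.

The first input is a smooth nondecreasing $a(\eta)>0$. For constant $\epsilon<0$ it is $a\propto|\eta|^{-1/(1+|\epsilon|)}$, but $\epsilon$ may vary arbitrarily.

The second input is an inflation model $P(X,\phi)$, with scale factor $a_I$, slow roll parameter $\epsilon_I>0$ and sound speed $c>0$. Its curvature perturbation has the exact quadratic action [20]
$$
S_\zeta=\int d\eta\,d^3x\;Z\left[\frac{\zeta'^2}{c^2}-(\partial\zeta)^2\right],\qquad Z=a_I^2\epsilon_I . \tag{1}
$$

In the decoupling limit the inflaton lives on a fixed de Sitter space [21], whose radius we scale to one. Label its level surfaces by $\eta$, and let $\tilde q_{ij}$ and $\tilde L$ be their metric and lapse. On the background $\tilde q_{ij}=\delta_{ij}/\eta^2$ and $\tilde L=1/|\eta|$. Expanding $\tilde LP$ in the lapse gives
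$$
S_I=\int d\eta\,d^3x\sqrt{\tilde q}\,\Big[p_0(\eta)\tilde L+p(\eta)+U\big(\eta,\tilde L-1/|\eta|\big)\Big], \tag{2}
$$
$$
p_0'=3p,\qquad p=2|\eta|Z,\qquad U(\eta,x)=\frac{|\eta|^3Z}{c^2}x^2+O(x^3). \tag{3}
$$
Here $-p_0$ is the energy density and $|\eta|p$ is the sum of energy density and pressure, so the first relation is the continuity equation. The higher terms of $U$ are arbitrary. A canonical inflaton has $U=|\eta|^3Zx^2/(1+|\eta|x)$. At finite $\epsilon_I$ we use the exact $Z$ and $c$ in Eq. (3).

We require only
$$
8Z<a^2 . \tag{4}
$$
This bounds the energy scale of the island. Indeed, replacing $a$ by $\lambda a$ divides $H$ by $\lambda$ and leaves $\epsilon(\eta)$ unchanged.

We now build three functions $y$, $w$ and $m$ of time. Choose $y_e\ge a^2(\eta_e)|\eta_e|$ and put
$$
y=y_e+\int_\eta^{\eta_e}(a^2+Z)\,d\bar\eta . \tag{5}
$$
Since $a$ is nondecreasing, $y\ge a^2|\eta|$. Next solve
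$$
a^2u'=-y-\sqrt{y^2+4a^2Z(u-2\eta^2)} \tag{6}
$$
backward from a positive value $u(\eta_e)$ of order $\eta_e^2$. For $u>0$ the radicand exceeds $a^2\eta^2(a^2-8Z)>0$. Thus $u$ increases toward the past and stays positive. The right side grows sublinearly in $u$, so the solution exists for all $\eta\le\eta_e$.

Define
$$
w=\sqrt u,\qquad B=-\frac{w'}{w}>0,\qquad s=\frac{\eta^2}{w^2},\qquad b=\frac{1+s}{2}.
$$
Equation (6) implies $a^2u'^2+2yu'=4Z(u-2\eta^2)$, which is
$$
\frac{y}{w^2B}+\frac{Z(1-2s)}{w^2B^2}=a^2 . \tag{7}
$$
Finally let $m$ be any solution of the linear equation
$$
m-\frac{m'}{B}=wy . \tag{8}
$$

The island contains one scalar field, whose level surfaces we use as time slices. Let $N=a(1+\alpha)$, $N^i$ and $h_{ij}$ be the ADM variables of the physical Lorentzian metric. We introduce
$$
L=B(1+\alpha),\qquad q_{ij}=\frac{h_{ij}}{a^2w^2},\qquad K_{ij}=\frac{q_{ij}'-D_iN_j-D_jN_i}{2L}. \tag{9}
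$$
Indices, the derivative $D_i$, the scalar curvature $R$ and the Einstein tensor $G_{ij}$ all refer to $q_{ij}$. We write $\kappa^i{}_j=K^i{}_j-\delta^i_j$ and $\kappa_n=e_n(\kappa)$.

The action is $S=S_0+S_1$, where
$$
S_0=\int d\eta\,d^3x\sqrt q\,\Big[m'J-mL\big(\kappa_2+\tfrac12R\big)\Big],\qquad J=\kappa_2+\kappa_3+G^{ij}\kappa_{ij}-\tfrac12R, \tag{10}
$$
$$
S_1=\int d\eta\,d^3x\sqrt q\,\Big\{s^{-3/2}\,U(\eta,B\alpha)\det(1+b\kappa)-\frac{Zw}{2}\Big[R+(2-4s)\kappa_2+(3-6s-s^2)\kappa_3\Big]\Big\}. \tag{11}
$$
The functions of $\eta$ in these formulas, including $a$, are fixed functions of the scalar field.

In terms of the physical extrinsic curvature $\mathsf K^i{}_j$,
$$
BK^i{}_j=a\,\mathsf K^i{}_j+\frac{B-a'/a}{1+\alpha}\,\delta^i_j .
$$
Hence the Lagrangian is a combination of $1$, $e_1(\mathsf K)$, $e_2(\mathsf K)$, $e_3(\mathsf K)$, $R$ and $G^{ij}\mathsf K_{ij}$, with coefficients depending on $\eta$ and $N$. This is the beyond-Horndeski class of Ref. [9]. It has a local covariant form, and it propagates one scalar and two tensor modes when the gradient of the field is timelike [9,22].

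As an example, take constant $\epsilon<-1$ and $Z\ll a^2$. A solution of Eqs. (5)–(8) is then
$$
w^2=\frac{\epsilon-1}{\epsilon+1}\,\eta^2,\qquad y=\frac{a^2w^2}{|\eta|},\qquad m=\frac{\epsilon-1}{3\epsilon-1}\,wy .
$$
For very slow expansion this becomes $w=|\eta|$, $s=b=1$ and $m=a^2\eta^2/3$. No coefficient of the action grows with $|\epsilon|$.

## III. Primordial perturbations in the island

### A. The calculation of the spectrum

On the background $N=a$, $N^i=0$, $h_{ij}=a^2\delta_{ij}$, the quantities $\alpha$, $\kappa$ and $G_{ij}$ vanish. Every term of $S$ is at least quadratic in them, except terms of the form $f(\eta)\sqrt qR$, whose linear part is a spatial divergence. The prescribed history is therefore an exact solution.

We perturb it by
$$
q_{ij}=w^{-2}e^{2\zeta}(e^\gamma)_{ij},\qquad N^i=\partial_i\psi+v_i, \tag{12}
$$
with $\gamma$ transverse and traceless and $v$ transverse. By Eq. (9), $\zeta$ is the curvature perturbation of the physical metric. With $\sigma=\zeta'-B\alpha$, we have at linear order
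$$
B\kappa^i{}_j=\sigma\delta_{ij}-\partial_i\partial_j\psi-\partial_{(i}v_{j)}+\tfrac12\gamma_{ij}',
$$
$$
G^i{}_j=w^2\big(\delta_{ij}\partial^2\zeta-\partial_i\partial_j\zeta-\tfrac12\partial^2\gamma_{ij}\big),\qquad R=-4w^2\partial^2\zeta .
$$
At second order, up to spatial divergences,
$$
\sqrt qR=\frac1w\Big[2(\partial\zeta)^2-\tfrac14(\partial\gamma)^2\Big],
$$
$$
-B^2\kappa_2=\mathcal K\equiv-3\sigma^2+2\sigma\partial^2\psi+\tfrac18\gamma'^2+\tfrac14(\partial_iv_j)^2 .
$$

We use $(m/w)'=(mB+m')/w$, and the fact that $2f\zeta'\partial^2\zeta$ equals $f'(\partial\zeta)^2$ after integration by parts. Up to total derivatives, the quadratic terms of $S_0$ are then
$$
\begin{aligned}
-(mL-m')\sqrt q\,\kappa_2&=\frac{y}{w^2B}\,\mathcal K,\\
-\tfrac12(mL+m')\sqrt q\,R&=\tfrac18\Big(\frac mw\Big)'(\partial\gamma)^2-\frac{2m}{w}\,\sigma\partial^2\zeta,\\
m'\sqrt q\,G^{ij}\kappa_{ij}&=-\tfrac18\Big(\frac{m'}{wB}\Big)'(\partial\gamma)^2+\frac{2m'}{wB}\,\sigma\partial^2\zeta .
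\end{aligned}
$$
By Eq. (8) the last two lines add to $\frac18y'(\partial\gamma)^2-2y\sigma\partial^2\zeta$. The quadratic terms of $S_1$ are
$$
\frac{Z}{c^2}(\zeta'-\sigma)^2-Z(\partial\zeta)^2+\frac Z8(\partial\gamma)^2+\frac{Z(1-2s)}{w^2B^2}\,\mathcal K .
$$
Adding all terms and using Eqs. (5) and (7), we find
$$
S^{(2)}=\int d\eta\,d^3x\Big[a^2\mathcal K-\frac{a^2}{8}(\partial\gamma)^2-2y\sigma\partial^2\zeta+\frac{Z}{c^2}(\zeta'-\sigma)^2-Z(\partial\zeta)^2\Big]. \tag{13}
$$

At nonzero momentum, varying $\psi$ gives $\sigma=0$, and varying $v$ gives $v=0$. The lapse equation then determines $\psi$. What remains is
$$
S^{(2)}=\int d\eta\,d^3x\left\{Z\left[\frac{\zeta'^2}{c^2}-(\partial\zeta)^2\right]+\frac{a^2}{8}\Big[\gamma'^2-(\partial\gamma)^2\Big]\right\}. \tag{14}
$$

This is our first result, and it involves no approximation. The scalar action is Eq. (1), so the mode functions and the spectrum are those of the inflation model at every wavenumber. There is no ghost or gradient instability, and neither mode is superluminal if $c\le1$. The tensor action is that of Einstein gravity on the island. For constant $\epsilon$ it gives the blue tilt $n_T=2|\epsilon|/(1+|\epsilon|)$.

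For homogeneous perturbations $\psi$ is absent from Eq. (13). The equations then state that $a^2\sigma$ and $a^2\gamma'$ are constant and that $ZB\alpha/c^2=-3a^2\sigma$. For constant $\epsilon$ and $c$, and $Z\propto\eta^{-2}$, this gives $\alpha\propto|\eta|^3$. Relative to $a'/a$, both $\sigma$ and $\gamma'$ decay as $1/(a^3H)$. The island is thus a linear attractor.

### B. The duality between the actions

Consider the auxiliary Riemannian metric
$$
d\hat s^2=L^2d\eta^2+q_{ij}(dx^i+N^id\eta)(dx^j+N^jd\eta). \tag{15}
$$
On the background it equals $(dw^2+d\mathbf x^2)/w^2$, which is the unit hyperbolic space $\mathbb H^4$. Call a configuration *hyperbolic* if the metric (15) is still $\mathbb H^4$, sliced in an arbitrary way. For such configurations the Gauss equation reads
$$
G^i{}_j=\delta^i_j-(\operatorname{cof}K)^i{}_j,\qquad R=4\kappa_1+2\kappa_2, \tag{16}
$$
where $\operatorname{cof}$ denotes the cofactor matrix. We show that $S_0$ is stationary on all hyperbolic configurations, and that $S_1$ restricted to them is the inflaton action.

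Let $F_{\mu\nu\rho\sigma}=\hat R_{\mu\nu\rho\sigma}+\hat g_{\mu\rho}\hat g_{\nu\sigma}-\hat g_{\mu\sigma}\hat g_{\nu\rho}$, which vanishes on $\mathbb H^4$. If $\hat{\mathcal G}$ is the Gauss–Bonnet scalar of the metric (15), then
$$
F_{\mu\nu\rho\sigma}F^{\mu\nu\rho\sigma}-4F_{\mu\nu}F^{\mu\nu}+F^2=\hat{\mathcal G}+4\hat R+24 .
$$
The Chern–Gauss–Bonnet formula for the region between two slices [23], and the ADM decomposition of $\hat R$, give
$$
\int d^3x\,L\sqrt q\,\hat{\mathcal G}=8\frac{d}{d\eta}\int d^3x\sqrt q\,\big[e_3(K)+G^{ij}K_{ij}\big],
$$
$$
\int d^3x\,L\sqrt q\,\hat R=\int d^3x\,L\sqrt q\,\big[R+2e_2(K)\big]-2\frac{d}{d\eta}\int d^3x\sqrt q\,e_1(K).
$$
We also have
$$
2e_2(K)+6=4e_1(K)+2\kappa_2,\qquad e_3(K)-e_1(K)+2+G^{ij}K_{ij}=J,
$$
and $\int d^3x\,L\sqrt q\,e_1(K)=\frac{d}{d\eta}\int d^3x\sqrt q$. Combining these and integrating once by parts in time, we obtain, up to a boundary term,
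$$
S_0=-\frac18\int d^4x\sqrt{\hat g}\;m(\eta)\big[F_{\mu\nu\rho\sigma}F^{\mu\nu\rho\sigma}-4F_{\mu\nu}F^{\mu\nu}+F^2\big]. \tag{17}
$$

This is quadratic in $F$. Every hyperbolic configuration therefore solves the field equations of $S_0$, whatever the slicing and whatever $m(\eta)$.

The first variation of Eq. (10) about such a configuration is only the boundary term $\int d^3x\,\Pi^{ij}\delta q_{ij}$, with $\Pi^{ij}$ the canonical momentum. Since $\partial J/\partial K=\operatorname{cof}K-1+G$ vanishes by Eq. (16),
$$
\Pi^{ij}=-\tfrac12m\sqrt q\,(\kappa_1q^{ij}-\kappa^{ij}). \tag{18}
$$
This depends on the shape of the final slice in $\mathbb H^4$, but not on its velocity.

We turn to $S_1$. Realize $\mathbb H^4$ as the hyperboloid $\mathbf X\cdot\mathbf X=-1$ in $\mathbb R^{4,1}$. A slicing is a map $\mathbf X(\eta,\mathbf x)$ with unit normal $\mathbf n$, obeying
$$
\mathbf X\cdot\mathbf n=0,\qquad\mathbf X'=L\mathbf n+N^i\partial_i\mathbf X,\qquad\partial_i\mathbf n=K^j{}_i\,\partial_j\mathbf X .
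$$
Put $\ell=\ln(w/|\eta|)$, so that $e^{-2\ell}=s$ and $e^{-\ell}\cosh\ell=b$. Define
$$
\mathbf Y=\mathbf n\cosh\ell+\mathbf X\sinh\ell,\qquad\mathbf T=\mathbf n\sinh\ell+\mathbf X\cosh\ell . \tag{19}
$$
Then $\mathbf Y\cdot\mathbf Y=1$, so $\mathbf Y(\eta,\mathbf x)$ is a slicing of unit de Sitter space, and $\mathbf T$ is its unit timelike normal. For $\ell=0$ this is the classical polar map. It acts slice by slice, and near the background it has the inverse $\mathbf X=\mathbf T\cosh\ell-\mathbf Y\sinh\ell$.

Differentiating Eq. (19) gives
$$
\partial_i\mathbf Y=e^\ell(1+b\kappa)^j{}_i\,\partial_j\mathbf X,\qquad\partial_i\mathbf T=e^\ell\big(1+(1-b)\kappa\big)^j{}_i\,\partial_j\mathbf X .
$$
Moreover $\mathbf X\cdot\mathbf n'=-L$, so the de Sitter lapse is $-\mathbf T\cdot\mathbf Y'=L+\ell'$. Writing the de Sitter extrinsic curvature as $\tilde K=1+\tilde\kappa$, we have
$$
\tilde q=s^{-1}\,q\,(1+b\kappa)^2,\qquad\tilde\kappa=-s\kappa(1+b\kappa)^{-1},\qquad\tilde L=\frac1{|\eta|}+B\alpha . \tag{20}
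$$
In particular $\sqrt{\tilde q}=s^{-3/2}\sqrt q\det(1+b\kappa)$. The $U$ term of Eq. (2) is therefore exactly the $U$ term of Eq. (11).

For the other terms of Eq. (2), let
$$
V_n=\int d^3x\sqrt{\tilde q}\,e_n(\tilde K),\qquad W_n=\int d^3x\,\tilde L\sqrt{\tilde q}\,e_n(\tilde K).
$$
Along the normal, $\tilde K^i{}_j$ changes at the rate $\tilde L(1-\tilde K^2)^i{}_j+\tilde D^i\tilde D_j\tilde L$. The last term drops out of $V_n'$, because $\partial e_n/\partial\tilde K$ is divergence free by the Codazzi equation. This gives Reilly's formulas [24] in the form
$$
V_1'=2W_2+3W_0,\qquad V_3'=W_2 .
$$
Thus $W_0=\frac13(V_1-2V_3)'$. Using $p_0'=3p$, we get
$$
\int d\eta\,(p_0W_0+pV_0)=\int d\eta\;p\,(V_0-V_1+2V_3)=\int d\eta\,d^3x\;p\sqrt{\tilde q}\,(\tilde\kappa_1+2\tilde\kappa_2+2\tilde\kappa_3), \tag{21}
$$
up to a term that depends only on the final slice.

By Eq. (20), $\det(1+b\kappa)\det(1+x\tilde\kappa)=\sum_n(b-sx)^n\kappa_n$. Reading off the powers of $x$ gives
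$$
\det(1+b\kappa)\,(\tilde\kappa_1+2\tilde\kappa_2+2\tilde\kappa_3)=-s\Big[\kappa_1+(1-s)\kappa_2+\tfrac14(3-6s-s^2)\kappa_3\Big].
$$
Now use $p\,s^{-1/2}=2Zw$, and $\kappa_1=R/4-\kappa_2/2$ from Eq. (16). The integrand of Eq. (21) becomes the second term of Eq. (11). Hence, on hyperbolic configurations,
$$
S_1[\mathbf X]=S_I[\mathbf Y]+\text{a functional of the final slice}. \tag{22}
$$
This holds to all orders in the perturbation.

### C. The non-Gaussianity of the curvature perturbation

It remains to control the fluctuations away from hyperbolic configurations. We compute in-in correlators at $\eta_e$, at generic momenta, in the adiabatic vacuum. As usual the time contour is tilted in the far past, which removes boundary terms there.

A hyperbolic configuration near the background is a family of graphs $z=w(\eta)e^{-\pi(\eta,\mathbf x)}$ in the metric $(dz^2+d\mathbf x^2)/z^2$. In the gauge (12) it has $\zeta=\pi+O(\pi^2)$. Order by order, these configurations are therefore labelled by $\zeta$, and the other variables are functionals $\alpha_0[\zeta]$, $N_0^i[\zeta]$ and $\gamma_0[\zeta]$. The last of these contains no time derivative. For a general configuration we use the variables $\zeta$ and
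$$
\chi=\big(\alpha-\alpha_0[\zeta],\;N^i-N^i_0[\zeta],\;\gamma-\gamma_0[\zeta]\big).
$$

By Eqs. (17) and (18), the terms of $S_0$ of order zero and one in $\chi$ are real functionals of the final three-metric. They are phases of the wave function, and cancel from correlators of $\zeta$. The same is true of the last term of Eq. (22). Thus every vertex of $S_0$ has at least two $\chi$ legs.

Now lower the energy scale of the island. Replace $a$ by $\lambda a$, multiply $y_e$ and $m(\eta_e)$ by $\lambda^2$, and keep $u(\eta_e)$ and the inflation model fixed. By Eqs. (5), (6) and (8), the functions $y/\lambda^2$, $m/\lambda^2$ and $w$ depend smoothly on $\lambda^{-2}$, including at $\lambda^{-2}=0$. So the vertices of $S_0$ are $O(\lambda^2)$. Those of $S_1$ are $O(1)$, including the bilinear ones that mix $\zeta$ and $\chi$.

The $\zeta$ propagator is $O(1)$. By Eq. (13), the leading quadratic form of $\chi$ is $a^2[\mathcal K-\frac18(\partial\gamma)^2]$. It is nondegenerate at nonzero momentum, so the $\chi$ propagator is $O(\lambda^{-2})$.

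Take a tree diagram whose external legs are all $\zeta$, and consider a maximal connected cluster of $E\ge1$ lines of $\chi$ in it. The cluster is itself a tree, with $E+1$ vertices. At least two of them have only one $\chi$ leg, and so come from $S_1$. The cluster therefore contributes at most
$$
(\lambda^2)^{E-1}(\lambda^{-2})^E=\lambda^{-2}.
$$
As $\lambda\to\infty$, only diagrams without $\chi$ lines survive. These are the diagrams of $S_1$ restricted to hyperbolic configurations. By Eq. (22) they are the diagrams of $S_I$, after an invertible change of variables that contains no time derivative.

Finally we compare the observables. The tensors $\kappa$ and $\gamma_0$ of a graph vanish for constant $\pi$, and by rotational invariance they contain at least two spatial gradients. Equation (20) then gives
$$
\tilde q_{ij}=\eta^{-2}e^{2\zeta}\big[\delta_{ij}+O(w^2\partial^2)\big].
$$
So $\zeta$ equals the curvature perturbation of the inflaton slices, up to gradient terms. For every $n$, and wavenumbers at most $k$, we conclude that
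$$
\langle\zeta_{\mathbf k_1}\cdots\zeta_{\mathbf k_n}\rangle^{\rm tree}_{\rm island}=\langle\zeta_{\mathbf k_1}\cdots\zeta_{\mathbf k_n}\rangle^{\rm tree}_{S_I}+O(\lambda^{-2})+O(k^2\eta_e^2). \tag{23}
$$

This is our second result. The last error is the usual one from evaluating superhorizon modes at a finite time. Neither $Z$ nor $U$ was assumed to vary slowly. The island therefore reproduces, for example, the equilateral non-Gaussianity of DBI inflation and the resonant signals of a modulated potential, together with all their higher correlators.

The parameter $\lambda$ enters only through $Z/a^2$. For constant $\epsilon$ and a scale invariant spectrum, $\mathcal P_\zeta=1/(8\pi^2cZ\eta^2)$ and $1/|\eta|=(1+|\epsilon|)aH$. Thus
$$
\frac{Z}{a^2}=\frac{(1+|\epsilon|)^2H^2}{8\pi^2c\,\mathcal P_\zeta}. \tag{24}
$$
Take $\mathcal P_\zeta=2.1\times10^{-9}$, $c=1$, $|\epsilon|=50$ and $H_e=10^{-7}$, which corresponds to the scale $10^{15}$ GeV considered in Ref. [2]. Then $Z/a^2\simeq2\times10^{-4}$ at $\eta_e$, so Eq. (4) holds easily. It is smaller by about $e^{-2\mathcal N}$ when a mode leaves the horizon $\mathcal N$ efoldings earlier.

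### D. The limit of the degeneracy

Equation (23) omits the gravitational interactions of the inflaton. For canonical slow roll we can say exactly what is lost at first order. Write the bispectrum as $(2\pi)^4\mathcal P_\zeta^2\mathcal A/\prod_ik_i^3$. Maldacena's result [25] can be arranged as
$$
\mathcal A=\frac{1-n_s}{8}\sum_ik_i^3+\frac{\epsilon_I}{8}\,\mathcal D,\qquad\mathcal D=-3\sum_ik_i^3+\sum_{i\ne j}k_ik_j^2+\frac{8\sum_{i<j}k_i^2k_j^2}{k_1+k_2+k_3}. \tag{25}
$$

The action $S_I$ describes a canonical field on a fixed de Sitter space with the same $n_s$. Its bispectrum is thus the first term alone, and the island has the local value $f_{\rm NL}=\frac5{12}(1-n_s)$ however large $|\epsilon|$ is.

The missing term vanishes in the squeezed limit. With $f_{\rm NL}=\frac{10}{3}\mathcal A/\sum_ik_i^3$, its equilateral value is $25\epsilon_I/36$. This is below $1.6\times10^{-3}$ for any inflation model obeying $r=16\epsilon_I<0.036$ [26].

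No other local choice of the interactions in $S_1$ can supply this term as $\lambda\to\infty$. Any such choice gives a local action for $\pi$, so its cubic vertices are polynomials in the $k_i^2$. The mode functions $(1-ik\eta)e^{ik\eta}$ have no term linear in $k$. Hence $\partial\mathcal A/\partial k_1$ vanishes at $k_1=0$ for all $k_2$ and $k_3$, which is the manifestly local test of Ref. [27]. But
$$
\frac{\partial\mathcal D}{\partial k_1}\bigg|_{k_1=0}=\frac{(k_2-k_3)^2(k_2^2+4k_2k_3+k_3^2)}{(k_2+k_3)^2}
$$
does not vanish identically. The restriction to the decoupling limit in Eq. (23) is therefore necessary for actions of this kind.

### E. The passage to radiation domination

The island can be joined stably to Einstein gravity by the method of Ref. [10]. Any action of the class of Ref. [9] with the tensor terms of Eq. (14) has the scalar quadratic Lagrangian [28]
$$
a^2\big[-3\zeta'^2+2\zeta'\partial^2\psi+(\partial\zeta)^2\big]+\Sigma\alpha^2+2\Theta\alpha(3\zeta'-\partial^2\psi)-2\Gamma\alpha\,\partial^2\zeta .
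$$
The constraint $\alpha=a^2\zeta'/\Theta$ reduces it to $Q\zeta'^2-(\xi'-a^2)(\partial\zeta)^2$, where
$$
Q=3a^2+\frac{a^4\Sigma}{\Theta^2},\qquad\xi=\frac{a^2\Gamma}{\Theta}.
$$
Equation (13) has $\Theta=a^2B>0$ and $\xi=-y$. Einstein gravity with the radiation fluid $P\propto X^2$ has $\Theta=a^3H>0$ and $\xi=a/H$.

Extend $a(\eta)$ smoothly and monotonically, so that it is radiation dominated from slightly before a time $\eta_f$ with $a_fH_f(\eta_f-\eta_e)\le1$. Write both actions without terms linear in the perturbations. Switch the first off smoothly just after $\eta_e$, and switch the second on just before $\eta_f$.

On this interval add the operators $\alpha^2$, $\alpha\,e_1(\delta\mathsf K)$, $\alpha R$, $e_2(\delta\mathsf K)$ and $R$, each multiplied by $\sqrt h$ and a function of $\eta$. They leave the background unchanged. Their five coefficients let us choose $\Sigma$, $\Theta$, $\Gamma$ and the two tensor coefficients freely.

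Keep the tensor action as in Eq. (14), and keep $\Theta>0$. Since
$$
\xi(\eta_f)-\xi(\eta_e)=\frac{a_f}{H_f}+y_e>\int_{\eta_e}^{\eta_f}a^2\,d\eta,
$$
we can interpolate $\xi$ smoothly with $\xi'>a^2$. We then choose $\Sigma$ so that $Q>0$, and so that $Q\ge\xi'-a^2$ if $c\le1$. The transition has no ghost or gradient instability.

A constant $\zeta$ is a rescaling of the spatial coordinates. So $h_{ij}=a^2e^{2\zeta(\mathbf x)}\delta_{ij}$ with $\alpha=0$ solves the nonlinear equations throughout the transition, up to gradient terms [29]. If the inflation model has reached its attractor by $\eta_e$, the long modes are already of this form. Their correlators then pass to the radiation era unchanged, and no conversion of entropy perturbations is needed.

## IV. Discussion

The degeneracy between the island and inflation found in Ref. [2] can be made exact for the spectrum and extended to every tree-level scalar correlator, with one field and no ghost. No relation between $\epsilon$ and $\epsilon_I$ is needed. During the emergence, the monotonicity of $a$ was used only to ensure $y^2>8a^2Z\eta^2$. Equations (14) and (23) thus hold for any history obeying this inequality, including a slow contraction.

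The dual is not inflation in another frame. Its gravitons propagate on the slowly expanding metric and have a blue spectrum. The de Sitter metric (20) is a composite of the extrinsic curvature, and is not a conformal or disformal transform of the physical one. There is also no conflict with Refs. [7,8], since our action has beyond-Horndeski terms of order one. By Eq. (17), these cancel the large scalar vertices at every order.

The construction has limits. The coefficients of $S_0$ are related in a special way, and we have not studied loop corrections or an ultraviolet completion. Vertices with two gravitons do not cancel. As a rough estimate for $c\sim1$, they are small when $|\kappa|\sim\mathcal P_\zeta^{1/2}|k\eta|^3\ll1$. This suggests a cutoff about thirty times the freezing frequency at all times, which we have not established by a unitarity calculation. As in Ref. [2], the emergence is modelled classically, and the initial jump out of the parent vacuum is not described.

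Within these limits, scalar statistics can separate a single-field inflation model from its island dual only through the gravitational interactions of the inflaton, such as the term $\epsilon_I\mathcal D$ in Eq. (25). A nearly scale invariant tensor spectrum would exclude these islands, and it remains the practical way to tell the two apart.
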